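\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CC{\widehat{\mathbb C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\begin{document}
\title{The connectedness and the dimension of Julia sets of Weierstrass elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Julia set of the Weierstrass $\wp$-function is connected for every lattice. This settles a problem going back to Hawkins and Koss. We also show that the Hausdorff dimensions of these Julia sets are precisely the numbers in $(4/3,2]$.
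\end{abstract}

\section{Introduction and main results}\label{intro}
The subject of this paper is the iteration of the Weierstrass function
\[
\wp(z)=\wp_\Lambda(z)=\frac{1}{z^2}+\sum_{\omega\in\Lambda\setminus\{0\}}
\left(\frac{1}{(z-\omega)^2}-\frac{1}{\omega^2}\right)
\]
of a lattice $\Lambda\subset\C$. For a transcendental meromorphic function $f$, the Fatou set $F(f)$ is the largest open set in which the iterates $f^n$ exist and are normal. The Julia set $J(f)$ is its complement in the sphere $\CC$. Thus $\infty\in J(f)$, and connectedness of $J(f)$ refers to the topology of $\CC$. The basic theory can be found in~\cite{Ber}.

The function $\wp_\Lambda$ has no asymptotic values. Its critical values are $\infty$ and three numbers $e_1,e_2,e_3$ with $e_1+e_2+e_3=0$, so it belongs to the Speiser class. Its dynamics depend on the size and orientation of $\Lambda$ as well as on its shape, and hence on two complex parameters.

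Hawkins and Koss~\cite{HK02,HK04,HK05} made a systematic study of this family. Their work led to the question whether $J(\wp_\Lambda)$ is always connected. They proved in~\cite{HK05} that this is so if no component of the Fatou set contains two critical values, and in particular for triangular lattices. Clemons~\cite{Cle} treated square lattices, and Hawkins and Moreno Rocha~\cite{HM} treated real rectangular lattices; see also~\cite{KR}. These results on special lattices rely on their symmetries.

The difficulty is that the Fatou set may have unbounded components which contain two critical values and are invariant under a period. Components invariant under a period are called toral bands; see~\cite{HK24}. Moreover, closely related elliptic functions do have totally disconnected Julia sets. This happens for certain functions $\wp_\Lambda+b$, see~\cite{HM}, and for the functions used by Bergweiler and Cui in~\cite[Section~3]{BC}. In these examples a single attracting basin contains all finite critical values.

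The bibliography of~\cite{Haw} lists a further paper of Hawkins, which we have not seen. Its title announces that the Julia set of a hyperbolic Weierstrass function is never a Cantor set. To our knowledge, the question of connectedness has remained open even in the hyperbolic case. We shall answer it for all lattices.

We call $(\omega_1,\omega_2,\omega_3)$ a \emph{reduced triple} for $\Lambda$ if these numbers generate~$\Lambda$,
\[
\omega_1+\omega_2+\omega_3=0,\qquad \im(\omega_2/\omega_1)>0,
\]
and the triangle with vertices $0$, $\omega_1$ and $\omega_1+\omega_2$ has no obtuse angle. Every lattice has such a triple. By a \emph{lattice strip} we mean a component of $\C\setminus(\Lambda+\R\omega_j)$ for some $j\in\{1,2,3\}$.

\begin{theorem}\label{thm1}
Let $\Lambda$ be any lattice. Then each component of $F(\wp_\Lambda)$ is simply connected and is contained in a lattice strip. In particular, $J(\wp_\Lambda)$ is connected.
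\end{theorem}

It follows that no component of $F(\wp_\Lambda)$ contains all of $e_1,e_2,e_3$. It also follows that every toral band runs parallel to one of $\omega_1,\omega_2,\omega_3$. So double toral bands, which are invariant under two independent periods, do not occur.

Our second result concerns the Hausdorff dimension, denoted by $\dim$. Kotus and Urba\'nski~\cite{KU} proved that $\dim J(f)>2q/(q+1)$ if $f$ is an elliptic function with a pole of multiplicity~$q$. Hence $\dim J(\wp_\Lambda)>4/3$. There is no other restriction.

\begin{theorem}\label{thm2}
For every $d\in(4/3,2]$ there is a lattice $\Lambda$ with $\dim J(\wp_\Lambda)=d$.
\end{theorem}

Bergweiler and Cui~\cite{BC} realized every $d\in(0,2]$ in the Speiser class. For $d<2$ their Julia sets are totally disconnected, and their functions have order zero. Their idea is to work in a family whose extreme members can be analyzed explicitly, starting from an elliptic function generated by reflections, and to reach the remaining members by continuity.

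For Theorem~\ref{thm2} we follow this scheme closely: a covering estimate at one end of a family, a finite iterated function system at the other, and quasiconformal maps in between. For Theorem~\ref{thm1} we consider the family of all acute triangles. Its extreme members give the Weierstrass functions generated by reflections and their trigonometric limits, and the argument principle carries information from them to the remaining members. (The argument principle has often been applied on this family to locate zeros of modular and related forms; see, e.g.,~\cite{CKLW}.)

The main new ingredient is the resulting inequality, Lemma~\ref{key}. It implies that the property of lying in a half-plane bounded by a line through $0$ passes from a domain to the components of its preimage under~$\wp$.

\section{Preliminary results}\label{prelim}
We write $D(a,r)$ for the open disk with center $a$ and radius~$r$. The classical facts about $\wp$ used below can be found in~\cite{DV}. We have
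\begin{equation}\label{hom}
\wp_{\mu\Lambda}(\mu z)=\mu^{-2}\wp_\Lambda(z)\quad\text{for }\mu\in\C\setminus\{0\}.
\end{equation}
For $\Lambda=\pi\Z+\pi\tau\Z$, summation along the rows of the lattice gives
\[
\wp(z)=\frac{1}{\sin^2z}-\frac13+\sum_{n\neq0}
\left(\frac{1}{\sin^2(z-n\pi\tau)}-\frac{1}{\sin^2 (n\pi\tau)}\right).
\]
If $h:=\pi\im\tau\geq1$, we deduce that
\begin{equation}\label{trig}
\wp(z)=\frac{1}{\sin^2z}-\frac13+O\!\left(e^{2|\im z|-2h}\right)
\quad\text{for }|\im z|\leq \frac h2,
\end{equation}
with an absolute implied constant.

The first lemma is the classical description of $\wp$ for a rectangular lattice.

\begin{lemma}\label{rect}
Let $\Lambda=\Z+ih\Z$ with $h>0$. Then $\wp$ is positive on $\R\setminus\Lambda$ and negative on $i\R\setminus\Lambda$. It maps
\[
Q=\{x+iy\colon 0<x<1/2,\ 0<y<h/2\}
\]
conformally onto the lower half-plane, and it is obtained from this map by repeated reflection in the sides of~$Q$.
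\end{lemma}

Dividing a reduced triple by $\omega_1$ we obtain the triple $(1,\tau-1,-\tau)$, which belongs to the triangle with vertices $0$, $1$ and~$\tau$. This triangle is acute precisely if $\tau$ lies in
\[
\Delta:=\{\tau\colon \im\tau>0,\ 0<\re\tau<1,\ |\tau-1/2|>1/2\}.
\]
The three sides of $\Delta$ correspond to right triangles. We call $0$, $1$ and $\infty$ the cusps of $\Delta$, and we denote by $\Delta^*$ the closure of $\Delta$ without the cusps.

Every lattice is similar to a lattice $\Z+\tau\Z$ with $0\leq\re\tau\leq1$ and $\im\tau\geq\sqrt3/2$, so reduced triples do exist. A cyclic permutation of a reduced triple is again reduced. Indices will be taken modulo~$3$.

\begin{lemma}\label{arg}
Let $\Phi$ be non-constant and holomorphic in a neighborhood of~$\Delta^*$. Suppose that $\im\Phi\geq0$ on the sides of $\Delta$. Suppose also that $\Phi(\tau)\neq0$ for $\tau\in\Delta^*$ near the cusps, and that $\im\Phi(\tau)/|\Phi(\tau)|\to0$ as $\tau$ tends to a cusp within~$\Delta^*$. Then $\im\Phi>0$ in~$\Delta$.
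\end{lemma}

\begin{proof}
Let $\im a<0$. Cut off sufficiently small neighborhoods of the three cusps from $\Delta$. On the boundary of the remaining Jordan domain, $\Phi$ omits the ray $\{ra\colon r\geq1\}$. By the argument principle, $\Phi\neq a$ in this domain. Hence $\im\Phi\geq0$ in $\Delta$, and the inequality is strict since $\Phi$ is an open map.
\end{proof}

\begin{lemma}\label{key}
Let $(\omega_1,\omega_2,\omega_3)$ be a reduced triple whose triangle is acute, and let $s,t\in(0,1/2]$. Then, for each $j$, we have $\wp(t\omega_j)\neq0$ and
\begin{equation}\label{main}
\im\frac{\wp(s\omega_{j+1})}{\wp(t\omega_j)}>0.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{hom} and cyclic symmetry we may take $j=3$ and
\[
(\omega_1,\omega_2,\omega_3)=(1,\tau-1,-\tau).
\]
With $\Lambda=\Z+\tau\Z$ we put
\[
A(\tau):=\wp_\Lambda(s)\quad\text{and}\quad B(\tau):=\wp_\Lambda(t\tau)=\wp_\Lambda(t\omega_3).
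\]
These functions are holomorphic in the upper half-plane. We have to show that $B\neq0$ and $\im(A/B)>0$ in~$\Delta$.

We begin with the sides of $\Delta$, assuming for the moment that $s,t<1/2$. If $\re\tau=0$, then Lemma~\ref{rect} gives
\begin{equation}\label{side1}
A>0\quad\text{and}\quad B<0.
\end{equation}
If $\re\tau=1$, then $\Lambda=\Z+ih\Z$ with $h=\im\tau$, and $t\tau\in Q$. Thus
\begin{equation}\label{side2}
A>0\quad\text{and}\quad \im B<0.
\end{equation}
If $|\tau-1/2|=1/2$, then $1/\tau=1-ih$ for some $h>0$. Hence $\Lambda':=\tau^{-1}\Lambda=\Z+ih\Z$. By~\eqref{hom} we have $\tau^2A=\wp_{\Lambda'}(s/\tau)$ and $\tau^2B=\wp_{\Lambda'}(t)$. Since the complex conjugate of $s/\tau$ lies in $Q$, we obtain
\begin{equation}\label{side3}
\im(\tau^2A)>0\quad\text{and}\quad \tau^2B>0.
\end{equation}
For $s=1/2$ the inequalities involving $A$ persist in their weak form.

Next we consider the cusps, for arbitrary $s,t\in(0,1/2]$. Put
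\[
\kappa(s):=\pi^2\left(\frac{1}{\sin^2\pi s}-\frac13\right)>0
\quad\text{and}\quad \kappa_0:=-\frac{\pi^2}{3}.
\]
If $\im(\omega_{k+1}/\omega_k)\to\infty$, then~\eqref{hom} and~\eqref{trig} show that
\[
\omega_k^2\,\wp(s\omega_k)\to\kappa(s)
\quad\text{and}\quad
\omega_k^2\,\wp(s\omega_l)\to\kappa_0\quad\text{for }l\neq k.
\]
As $\tau$ tends to $\infty$, $1$ or $0$ within $\Delta^*$, this applies with $k=1$, $2$ or $3$, respectively. Therefore
\begin{equation}\label{cusps}
\begin{aligned}
A&\to\kappa(s), & B&\to\kappa_0 &&\text{as }\tau\to\infty,\\
(\tau-1)^2A&\to\kappa_0, & (\tau-1)^2B&\to\kappa_0 &&\text{as }\tau\to1,\\
\tau^2A&\to\kappa_0, & \tau^2B&\to\kappa(t) &&\text{as }\tau\to0.
\end{aligned}
\end{equation}

We first apply Lemma~\ref{arg} to $\Phi(\tau)=\tau^2A(\tau)$. The condition on the sides follows from~\eqref{side1}--\eqref{side3}. Within $\Delta^*$ we have $\arg\tau\to\pi/2$ as $\tau\to\infty$, and $\arg(\tau-1)\to\pi/2$ as $\tau\to1$. So~\eqref{cusps} yields the condition at the cusps, and it shows that $\Phi$ is not constant. We conclude that $A\neq0$ in~$\Delta$.

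Thus $\wp(s\omega_1)\neq0$ for every acute reduced triple and every $s\in(0,1/2]$. Permuting the triple cyclically, we see that also $B\neq0$ in~$\Delta$.

Now let $t<1/2$. Then $B$ has no zeros on the sides of $\Delta$ either. So $\Phi=A/B$ is holomorphic in a neighborhood of $\Delta^*$. By~\eqref{side1}--\eqref{side3} we have $\im\Phi\geq0$ on the sides. By~\eqref{cusps}, $\Phi$ has non-zero real limits at all three cusps. The limit at $\infty$ is negative and the limit at $1$ equals $1$, so $\Phi$ is not constant. Lemma~\ref{arg} gives $\im(A/B)>0$ in~$\Delta$.

Finally, letting $t\to1/2$ we find that $\im(A/B)\geq0$ in $\Delta$ for $t=1/2$. Here $A/B$ is still holomorphic in $\Delta$, and it is non-constant by~\eqref{cusps}. Hence the inequality is strict in this case too.
\end{proof}

We turn to the dynamical results that we need. For $\lambda\neq0$ and $\mu^3=1/\lambda$ it follows from~\eqref{hom} that
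\begin{equation}\label{conj}
\mu\lambda\wp_\Lambda(z/\mu)=\wp_{\mu\Lambda}(z).
\end{equation}
So $\lambda\wp_\Lambda$ is linearly conjugate to a Weierstrass function.

A \emph{prepole} of $f=\lambda\wp_\Lambda$ is a point $z\in\C$ with $f^n(z)=\infty$ for some $n\in\N$. The prepoles form a countable dense subset of $J(f)$; see~\cite{Ber}. Both this set and $J(f)$ are invariant under translation by~$\Lambda$.

\begin{lemma}\label{wind}
Let $\gamma$ be a Jordan curve in $F(\wp)$ whose interior meets $J(\wp)$. Then, for some $n\geq0$, the curve $\wp^n\circ\gamma$ has non-zero winding number about a lattice point.
\end{lemma}

\begin{proof}
The interior $G$ of $\gamma$ contains a prepole. Let $n\geq0$ be minimal such that $\wp^n(G)$ meets~$\Lambda$. Then $\wp^n$ is holomorphic on $\overline G$, and the argument principle applies.
\end{proof}

The next lemma is known. The absence of Herman rings is due to Hawkins and Koss~\cite{HK04}; we include the short argument.

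\begin{lemma}\label{class}
Each component of $F(\wp)$ is mapped by some iterate into a periodic component. Each periodic component is an attracting basin, a parabolic basin or a Siegel disk.
\end{lemma}

\begin{proof}
Functions in the Speiser class have no wandering domains~\cite{BKL} and no Baker domains~\cite{RS}. By the classification of periodic components~\cite[Theorem~6]{Ber}, only Herman rings remain to be excluded.

Suppose that there is a cycle of Herman rings. Applying Lemma~\ref{wind} to an invariant curve, we find a Jordan curve $\gamma$ in one of the rings which surrounds a point $\omega\in\Lambda$. The curves $\gamma$ and $2\omega-\gamma$ both surround $\omega$ and enclose the same area, so they intersect. Hence $\gamma$ contains two distinct points $z$ and $2\omega-z$. Since $\wp(z)=\wp(2\omega-z)$, this contradicts the injectivity of $\wp$ on the ring.
\end{proof}

The following lemma replaces the quasiconformal conjugacy constructed in~\cite[Section~3]{BC}. Its proof is the standard argument of Ma\~n\'e, Sad and Sullivan~\cite{MSS}.

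\begin{lemma}\label{cont}
For $u=(\lambda,\tau)$ with $\lambda\neq0$ and $\im\tau>0$, put $f_u=\lambda\wp_{\pi\Z+\pi\tau\Z}$. Suppose that all finite critical values of $f_{u_0}$ lie in the basin of an attracting fixed point. Then $u\mapsto\dim J(f_u)$ is continuous at~$u_0$.
\end{lemma}

\begin{proof}
The hypothesis holds for all $u$ in some ball $\Omega\subset\C^2$ with center $u_0$ and radius~$r$. In particular, for $u\in\Omega$ no critical value of $f_u$ is a prepole.

Let $w\colon\Omega\to\C$ be holomorphic, with $w(u)$ never a critical value of~$f_u$. Modulo the lattice, the equation $f_u(z)=w(u)$ has exactly two solutions, and both are simple. As $\Omega$ is simply connected, all solutions are given by holomorphic functions on $\Omega$ with pairwise disjoint graphs. Starting from the poles, we see by induction that the prepoles move holomorphically over~$\Omega$.

We restrict this motion to the complex line through $u_0$ and $u$ and extend it to the plane by S{\l}odkowski's theorem~\cite{Slo}; see also~\cite[Chapter~12]{AIM}. This gives a $K$-quasiconformal map of $\C$ which takes the prepoles of $f_{u_0}$ onto those of $f_u$, where
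\[
K=\frac{r+\|u-u_0\|}{r-\|u-u_0\|}.
\]
It therefore takes $J(f_{u_0})$ onto $J(f_u)$. The map and its inverse are locally H\"older continuous with exponent $1/K$. So the ratio of the two dimensions lies between $1/K$ and $K$, and $K\to1$ as $u\to u_0$.
\end{proof}

We shall also use a special case of~\cite[Proposition~9.7]{Fal}.

\begin{lemma}\label{ifs}
Let $S_1,\dots,S_N$ be contractions of a closed disk into itself, with pairwise disjoint images. Suppose that $|S_k(z)-S_k(w)|\geq b|z-w|$ for all $k$, $z$ and $w$, where $0<b<1$. Then the limit set of the $S_k$ has Hausdorff dimension at least $\log N/\log(1/b)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
We call a subset of $\C$ \emph{one-sided} if it is contained in an open half-plane whose boundary passes through~$0$. Lattice strips are one-sided.

We note that the union of an increasing sequence of one-sided domains is one-sided. Indeed, a subsequence of the corresponding half-planes converges. The union lies in the closure of the limit half-plane and, being open, in its interior.

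The proof rests on the following statement.
\begin{itemize}
\item[$(*)$] \emph{If $V$ is a domain such that $\wp(V)$ is one-sided, then $V$ is contained in a lattice strip, and $\overline V\setminus\Lambda$ is one-sided.}
\end{itemize}
To prove it, let $H$ be an open half-plane with $0\in\partial H$ and $\wp(V)\subset H$. Put
\[
E_j:=\{\wp(s\omega_j)\colon 0<s\leq1/2\}.
\]
Since $\wp$ is even and periodic, it maps $\Lambda+\R\omega_j$ onto $E_j\cup\{\infty\}$.

Suppose that
\begin{equation}\label{miss}
E_j\cap\overline H=\emptyset\quad\text{for some }j.
\end{equation}
Then the connected set $V$ does not meet $\Lambda+\R\omega_j$, so it lies in a lattice strip~$\Sigma$. The points of $\overline V\setminus\Lambda$ are mapped into $\overline H$, so they are not on $\partial\Sigma$. Thus $\overline V\setminus\Lambda\subset\Sigma$, and $(*)$ follows.

If the triangle of the reduced triple is acute, then~\eqref{miss} always holds. Otherwise there would be points $w_j\in E_j\cap\overline H$ for $j=1,2,3$. By Lemma~\ref{key} they are non-zero, and we can choose their arguments $\theta_j$ in a common closed interval of length~$\pi$. Now~\eqref{main} says that $\sin(\theta_{j+1}-\theta_j)>0$ for all~$j$. This gives $\theta_1<\theta_2<\theta_3<\theta_1$, a contradiction.

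It remains to consider a right triangle. The statement $(*)$ is unaffected by a similarity of the lattice, by~\eqref{hom}. So we may assume that $\Lambda=\Z+ih\Z$, and that $1$ and $ih$ are among the numbers $\pm\omega_j$. By Lemma~\ref{rect}, one of the sets $E_j$ lies on the positive real axis and another one on the negative real axis. Hence~\eqref{miss} holds unless $\partial H=\R$.

If $\partial H=\R$, then $V$ lies in one of the rectangles obtained from $Q$ by reflections. Such a rectangle is contained in a lattice strip, and its closure is contained in a closed quadrant. A closed quadrant with its vertex $0$ removed is one-sided. This completes the proof of~$(*)$.

Applying $(*)$ successively to $\wp^{n-1}(V),\dots,\wp(V),V$, we see that its conclusion also holds if $\wp^n$ is defined in $V$ and $\wp^n(V)$ is one-sided for some $n\in\N$.

Next we show that each periodic component $U$ of $F(\wp)$ is one-sided. Let $p$ be its period. We will use that $0$ is a pole, and hence not a periodic point.

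Suppose first that $U$ is an attracting or parabolic basin. Then $\wp^{np}$ converges locally uniformly in $U$ to a periodic point $\xi\in\C\setminus\{0\}$. Let $V$ be a domain whose closure is a compact subset of~$U$. For large $n$ the set $\wp^{np}(V)$ lies in the one-sided disk $D(\xi,|\xi|)$. Thus $V$ is one-sided. Exhausting $U$ by such domains, we find that $U$ is one-sided.

By Lemma~\ref{class}, the only other possibility is that $U$ is a Siegel disk. Let $\varphi\colon D(0,1)\to U$ be a conformal map which conjugates a rotation to $\wp^p$, and put $U_r=\varphi(D(0,r))$. Since $\varphi(0)\neq0$, the domain $U_r$ is one-sided for small~$r$. Let $\rho\leq1$ be the supremum of all $r$ with this property. Then $U_\rho$ is one-sided.

Assume that $\rho<1$. Then $\overline{U_\rho}$ is a compact subset of $U$, and so it does not meet~$\Lambda$. As $\wp^p(U_\rho)=U_\rho$, we deduce from $(*)$ that $\overline{U_\rho}$ is one-sided. By compactness, so is $U_r$ for some $r>\rho$. This contradiction shows that $\rho=1$, so that $U$ is one-sided.

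Now let $U$ be an arbitrary component of $F(\wp)$. By Lemma~\ref{class} there is $n\in\N$ such that $\wp^n(U)$ lies in a periodic component and is thus one-sided. By $(*)$, the component $U$ is contained in a lattice strip.

In particular, every closed curve in $F(\wp)$ lies in a lattice strip, and so has winding number $0$ about each lattice point. Lemma~\ref{wind} now shows that no Jordan curve in $F(\wp)$ surrounds a point of $J(\wp)$. Hence all components of $F(\wp)$ are simply connected. Equivalently, $J(\wp)$ is connected. \qed

\begin{remark}
The theorem also holds for $f(z)=c\,\wp(z)^m$, where $c\neq0$ and $m\in\N$. In fact, if $V$ is a domain and $f(V)$ is one-sided, then $\wp(V)$ lies in a sector of opening $\pi/m$ with vertex $0$. So $(*)$ holds for~$f$. The rest of the proof, including Lemmas~\ref{wind} and~\ref{class}, uses only that $f$ is even, has the periods $\Lambda$, and has its poles exactly at the points of~$\Lambda$.

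The position of the poles is essential. The elliptic functions with totally disconnected Julia sets in~\cite[Section~3]{BC} have the form $c\,\wp(z+z_0)^m$, where $z_0$ is a half-period.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{proof2}
By~\eqref{conj} it suffices to find examples of the form $\lambda\wp_\Lambda$.

The case $d=2$ is known; see~\cite{HK02} and compare~\cite[Section~3]{BC}. For $\Lambda=\pi\Z+i\pi\Z$ the finite critical values of $\wp_\Lambda$ are $0$ and $\pm e_1$. So those of $f=(\pi/e_1)\wp_\Lambda$ are $0$ and $\pm\pi$, all of which are poles. A cycle of attracting or parabolic basins contains a singular value, and the boundary of a Siegel disk lies in the closure of the postsingular set~\cite[Theorem~7]{Ber}. Thus Lemma~\ref{class} gives $J(f)=\CC$.

For $d<2$ we consider the family
\[
f=f_{L,T}:=\lambda\wp_\Lambda,\qquad \lambda=L+3iT,\qquad \Lambda=\pi\Z+3iT\Z,
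\]
where $(L,T)$ varies in the connected set
\[
P:=\{(L,T)\colon T\geq T_0,\ 0\leq L\leq e^T\}.
\]
Here $T_0$ is a large absolute constant. In what follows, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

Let $y(z)$ be the distance from $\im z$ to $3T\Z$, and put $a:=-\lambda/3$. Then
\[
y(a)=y(-2a)=T.
\]
From~\eqref{trig}, with $h=3T$, and from periodicity we obtain
\begin{equation}\label{near}
|f(z)-a|\leq C|\lambda|e^{-2y(z)}\quad\text{if }y(z)\geq1.
\end{equation}
Since $|\lambda|\leq2e^T$, it follows that $f$ maps $W:=\{z\colon y(z)>T-1\}$ into $D(a,1/2)$. As $D(a,1)\subset W$, the function $f$ has an attracting fixed point whose basin contains~$W$.

The finite critical values of $f$ are
\[
v_1=f(\pi/2),\qquad v_2=f(3iT/2),\qquad v_3=f(\pi/2+3iT/2).
\]
By what we have just seen, $v_2,v_3\in D(a,1/2)$. By~\eqref{trig},
\[
v_1=\lambda\left(2/3+O(e^{-6T})\right)\in D(-2a,1/2).
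\]
Hence all three lie in~$W$. Lemma~\ref{cont} shows that $\dim J(f_{L,T})$ is continuous on~$P$. The theorem will therefore follow from the intermediate value theorem once we have proved that
\begin{equation}\label{low}
\limsup_{T\to\infty}\dim J(f_{0,T})\leq\frac43
\end{equation}
and
\begin{equation}\label{high}
\lim_{T\to\infty}\dim J(f_{e^T,T})=2.
\end{equation}

To prove~\eqref{low} we use a covering argument of the kind employed in~\cite[Lemma~2.2]{BC}. Let $L=0$, so that $|\lambda|=3T$, and let $T$ be large.

By~\eqref{near} there is an absolute constant $y_0$ such that $y(z)\geq y_0$ implies $|f(z)-a|\leq T/2$. Then $y(f(z))\geq T/2$, and a second application of~\eqref{near} gives $f^2(z)\in D(a,1)$. Hence $z\in F(f)$. With $R:=y_0+2$ we thus have
\[
J(f)\cap\C\subset\bigcup_{\omega\in\Lambda}D(\omega,R).
\]
Let $Z$ be the set of points of $J(f)\cap D(0,R)$ which are not prepoles. Up to a countable set, $J(f)$ is the union of the translates of $Z$ by~$\Lambda$. So $\dim J(f)=\dim Z$.

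Let $\omega\in\Lambda$ and $w\in D(\omega,R)$. Since $y(v_j)>T-1$ and $|v_j|\leq3T$, we have both $|w-v_j|\geq T/2$ and $|w-v_j|\geq|\omega|-4T$. Therefore
\[
|w-v_j|\geq c(|\omega|+T)\quad\text{for }j=1,2,3.
\]
In particular, all branches $g$ of $f^{-1}$ are holomorphic in $D(\omega,R)$. The differential equation of $\wp$ takes the form
\[
(f')^2=\frac4\lambda(f-v_1)(f-v_2)(f-v_3).
\]
It shows that each of the maps $S(z)=g(z+\omega)$ is Lipschitz continuous on $D(0,R)$ with constant
\[
r_S:=CT^{1/2}(|\omega|+T)^{-3/2}\leq C/T.
\]

Let $\mathcal F$ be the family of those maps $S$ whose image meets $D(0,R)$. For these we have $g(\omega)\in D(0,R+1)$, and $f$ takes each value at most $C$ times in this disk. So $\mathcal F$ contains at most $C$ maps for each~$\omega$. If $z\in Z$, then $f(z)-\omega\in Z$ for some $\omega\in\Lambda$. Consequently
\begin{equation}\label{cover}
Z\subset\bigcup_{S\in\mathcal F}S(Z).
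\end{equation}

Fix $t>4/3$. For $r\geq T$ the disk $D(0,r)$ contains at most $Cr^2/T$ lattice points. Summing over dyadic annuli, we find constants $C_t$ and $C_t'$ depending only on $t$ such that
\[
\sigma:=\sum_{S\in\mathcal F}r_S^t
\leq C_t\,T^{t/2}\sum_{k=0}^\infty\frac{(2^kT)^2}{T}\,(2^kT)^{-3t/2}
\leq C_t'\,T^{1-t}.
\]
Thus $\sigma<1$ for large~$T$. Iterating~\eqref{cover} $n$ times, we cover $Z$ by sets of diameter at most $2R\,r_{S_1}\cdots r_{S_n}$, where $S_1,\dots,S_n\in\mathcal F$. The sum of the $t$-th powers of these diameters is at most $(2R)^t\sigma^n$, which tends to~$0$. Hence $\dim Z\leq t$, and~\eqref{low} follows.

To prove~\eqref{high}, let $L=e^T$. By~\eqref{trig}, the functions $\wp_\Lambda$ converge near $\pi/4$ to $1/\sin^2z-1/3$ as $T\to\infty$. The derivative of the limit at $\pi/4$ is~$-4$. So there is a fixed closed disk $X$, with center $\pi/4$ and radius less than~$1$, which has the following properties for large~$T$. The function $f$ is injective on $X$,
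\begin{equation}\label{der}
cL\leq|f'(z)|\leq CL\quad\text{for }z\in X,
\end{equation}
and $f(X)$ contains a disk of radius~$cL$.

The translates $X+\omega$, with $\omega\in\Lambda$, are pairwise disjoint. Since $L/T\to\infty$, at least $cL^2/T$ of them lie in $f(X)$. For each of these we define
\[
S_\omega\colon X\to X,\qquad S_\omega(z)=(f|_X)^{-1}(z+\omega).
\]
By~\eqref{der} and the convexity of $X$, these maps satisfy the hypotheses of Lemma~\ref{ifs} with $b=1/(CL)$.

If $z$ is in their limit set, then the orbit of $z$ under $f$ stays in finitely many translates of $X$, and $|(f^n)'(z)|\geq(cL)^n\to\infty$. Thus $z\in J(f)$. We conclude that
\[
\dim J(f)\geq\frac{\log(cL^2/T)}{\log(CL)}=\frac{2T-\log T+\log c}{T+\log C}.
\]
The right-hand side tends to $2$ as $T\to\infty$. This proves~\eqref{high}. \qed

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton Univ. Press, 2009.

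\bibitem{BKL} I. N. Baker, J. Kotus and Y. L\"u, Iterates of meromorphic functions IV: Critically finite functions. Results Math. 22 (1992), 651--656.

\bibitem{Ber} W. Bergweiler, Iteration of meromorphic functions. Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem{BC} W. Bergweiler and W. Cui, The Hausdorff dimension of Julia sets of meromorphic functions in the Speiser class. arXiv:2105.00938.

\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin and C.-L. Wang, Green function, Painlev\'e VI equation, and Eisenstein series of weight one. J. Differential Geom. 108 (2018), 185--241.

\bibitem{Cle} J. J. Clemons, Connectivity of Julia sets for Weierstrass elliptic functions on square lattices. Proc. Amer. Math. Soc. 140 (2012), 1963--1972.

\bibitem{DV} P. Du Val, \emph{Elliptic functions and elliptic curves}. Cambridge Univ. Press, 1973.

\bibitem{Fal} K. Falconer, \emph{Fractal geometry}. Wiley, 1990.

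\bibitem{Haw} J. Hawkins, Integer points for iterated Weierstrass elliptic functions. arXiv:2610.36323.

\bibitem{HK02} J. Hawkins and L. Koss, Ergodic properties and Julia sets of Weierstrass elliptic functions. Monatsh. Math. 137 (2002), 273--300.

\bibitem{HK04} J. Hawkins and L. Koss, Parametrized dynamics of the Weierstrass elliptic function. Conform. Geom. Dyn. 8 (2004), 1--35.

\bibitem{HK05} J. Hawkins and L. Koss, Connectivity properties of Julia sets of Weierstrass elliptic functions. Topology Appl. 152 (2005), 107--137.

\bibitem{HK24} J. Hawkins and L. Koss, Toral band Fatou components for the Weierstrass $\wp$ function (2024).

\bibitem{HM} J. Hawkins and M. Moreno Rocha, Dynamics and Julia sets of iterated elliptic functions. New York J. Math. 24 (2018), 947--979.

\bibitem{KR} L. Koss and K. Roy, Dynamics of vertical real rhombic Weierstrass elliptic functions. Involve 10 (2017), 361--378.

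\bibitem{KU} J. Kotus and M. Urba\'nski, Hausdorff dimension and Hausdorff measures of Julia sets of elliptic functions. Bull. London Math. Soc. 35 (2003), 269--275.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps. Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 193--217.

\bibitem{RS} P. J. Rippon and G. M. Stallard, Iteration of a class of hyperbolic meromorphic functions. Proc. Amer. Math. Soc. 127 (1999), 3251--3258.

\bibitem{Slo} Z. S{\l}odkowski, Holomorphic motions and polynomial hulls. Proc. Amer. Math. Soc. 111 (1991), 347--355.
\end{thebibliography}
\end{document}
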